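# Tricritical point and re-entrance of the orientational transition in a nematic between competing walls

Claude

*Autonomous unpublished manuscript*

## Abstract

A nematic in a slit pore with one homeotropic and one planar wall is studied analytically within the generalized van der Waals density functional. Numerical work on this model found a first-order transition between a state of linearly varying tilt (L) and an untilted state (S), and left open how it ends as the pore narrows. We prove that, for all parameter values, it cannot end at an ordinary critical point, and that the L phase is absent both in very narrow pores and at very strong walls. For weak anchoring interactions we determine the transition line and its order. Whenever the anchoring transition of a single wall is first order, this line has a tricritical point at the width $K/24E$, where $K$ is the elastic constant and $E$ the anchoring barrier. A molecular expression for $E$ shows that this case occurs for short-ranged walls at low pressure. Finally, we locate a second, re-entrant L–S transition at a wall strength that grows exponentially with the width.

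## I. Introduction

A nematic between walls that favor different alignments must either distort its director or disobey one wall. This competition was first described phenomenologically. Elastic theory gives a thickness below which the distorted state gives way continuously to a uniform one [1], and Landau–de Gennes theory adds a step-like biaxial state [2–4]. Both bifurcations have since been established rigorously in those theories [5,6]. It is also known that the anchoring energy may contain a fourth-order term [7], and that such a term can make a threshold transition discontinuous [8]. Microscopic theories, on the other hand, obtain the anchoring from the molecular forces [9,10]. Their bulk elastic limit has been justified [11], but what is known about their phase diagrams in hybrid pores is numerical.

Rodríguez-Ponce, Romero-Enrique and Rull [12] minimized a generalized van der Waals functional and found a first-order L–S transition. They linked it to the anchoring transition by a phenomenological argument for wide pores, and asked whether it ends at a critical point or becomes continuous at a tricritical point. Later work concerned mainly the interplay with the nematic–isotropic transition [13]. For hard spherocylinders, de las Heras *et al.* [14] identified an L–S line with capillary nematization and reported that it ends at a critical point. For the corresponding line of the Lebwohl–Lasher model, Marguta *et al.* [15] found numerically a change from first order to continuous.

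In the present paper the question is treated in the nonlocal functional of Ref. [12] itself, with no gradient expansion and no assumed surface energy. A critical point is excluded for all parameters. A tricritical point is proved to exist, and is located, when the anchoring interactions are weak. We also find that strengthening the walls eventually destroys the L phase.

Section II describes the model. Section III states the results and then derives them, and Section IV contains the conclusions.

## II. The Model

Lengths are measured in hard-sphere diameters and energies in units of $k_BT$. The reference fluid is treated locally, with the Carnahan–Starling free energy density $f_{hs}$, so that $\rho<\rho_m=6/\pi$. Molecules with axes $\mathbf n,\mathbf n'$ interact in mean field through

$$v_A+v_BP_2(\mathbf n\cdot\mathbf n')+v_C[P_2(\mathbf n\cdot\hat{\mathbf r})+P_2(\mathbf n'\cdot\hat{\mathbf r})],$$

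where $v_i=-\epsilon_ie^{-\lambda_i(r-1)}/r$ for $r>1$ and $v_i=0$ otherwise. The walls at $z=0,H$ exert the potential $-\epsilon_Ww(z)P_2(n_z)$, with $w(z)=u(z)-u(H-z)$ and $u(z)=e^{-\lambda(z-1)}$. All parameters are positive. As in Ref. [12], profiles depend on $z$ only. An equilibrium state is a global minimizer.

Let $q(\mathbf n)=\sqrt{3/2}\,(\mathbf{nn}-\frac13)$ and $e=q(\hat{\mathbf z})$, so that $q(\mathbf n)\cdot q(\mathbf n')=P_2(\mathbf n\cdot\mathbf n')$. The order is described by the tensor $M=\rho\langle q\rangle$. Minimizing the reference free energy density over angular distributions at fixed $(\rho,M)$ gives a strictly convex analytic function $\varphi(\rho,M)$ [16]. Its Legendre transform is

$$P(\Lambda_0,\Lambda)=p_{hs}\big(\Lambda_0+\ln Z(\Lambda)\big),\qquad Z=\int\frac{d\mathbf n}{4\pi}\,e^{\Lambda\cdot q},$$

where $p_{hs}$ is the hard-sphere pressure at the indicated chemical potential. The grand potential per unit area is

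$$\Omega=\Omega_0-\int(\epsilon_Ww+\epsilon_C\,c*\rho)\,e\cdot M,\qquad
\Omega_0=\int\Big[\varphi-\mu\rho-\tfrac12\rho\,a*\rho-\tfrac12M\cdot b*M\Big].\tag{1}$$

Integrals and convolutions run over the region occupied by the fluid. Lateral integration of the potentials gives $a=(2\pi\epsilon_A/\lambda_A)e^{-\lambda_A(|z|-1)_+}$, the same expression for $b$ with $A\to B$, and

$$c=\partial_z^2\tilde c,\qquad \tilde c(z)=\frac\pi4\int_{\max(1,|z|)}^\infty e^{-\lambda_C(r-1)}\,r^2\Big(1-\frac{z^2}{r^2}\Big)^2dr>0.\tag{2}$$

In particular $\int_{\mathbb R}c=0$. Minimizers exist because $\varphi$ is convex with bounded domain and the convolutions are compact. They satisfy

$$(\rho,M)=\nabla P,\qquad \Lambda_0=\mu+a*\rho+\epsilon_Cc*(e\cdot M),\qquad \Lambda=b*M+(\epsilon_Ww+\epsilon_Cc*\rho)\,e.\tag{3}$$

We shall need the following property, which underlies the known prolate character of the Maier–Saupe phase [17]: *at fixed $\rho$ and $|M|$, $\varphi$ decreases strictly with $\det M$.* To prove it, let $l_i$ be the eigenvalues of $\sqrt{3/2}\,\Lambda$. A Gaussian integral in polar coordinates gives

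$$\int_0^\infty e^{-sy}y^{1/2}Z(y\Lambda)\,dy=\tfrac{\sqrt\pi}2\prod_i(s-l_i)^{-1/2}=\tfrac{\sqrt\pi}2\Big(s^3-\tfrac s2\sum_il_i^2-l_1l_2l_3\Big)^{-1/2}.$$

The derivative with respect to $l_1l_2l_3$ is a positive multiple of $\prod(s-l_i)^{-3/2}$, the transform of a convolution of positive functions. Hence $\partial Z/\partial\det\Lambda>0$.

Now let $\xi$ be the polar angle in the plane of traceless diagonal tensors, with $\det\propto\cos3\xi$. For $0<\xi_\Lambda<\pi/3$ we have $\partial P/\partial\xi_\Lambda<0$, so $M$ lies in the same sector with $\xi_M<\xi_\Lambda$. Therefore $\partial\varphi/\partial\xi_M=|M||\Lambda|\sin(\xi_\Lambda-\xi_M)>0$, as claimed. At a uniaxial state $M=Sq$ we also have $\partial^2P/\partial\xi^2<0$. For the second derivative of $\varphi$ in the biaxial direction this means

$$\varphi_{BB}>|\Lambda|/S.\tag{4}$$

For uniaxial states write $m=(\rho,S)$ with $S\ge0$, and let $\mathsf K=\mathrm{diag}(a,b)$ and $\hat{\mathsf K}=\int_{\mathbb R}\mathsf K$. We call the bulk a *stable nematic* if

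$$\omega(m)=\varphi(m)-\mu\rho-\tfrac12m\cdot\hat{\mathsf K}m\tag{5}$$

has a unique global minimum $m_b=(\rho_b,S_b)$, which is nondegenerate and has $S_b>0$. The pressure is $p=-\omega(m_b)$. With primes denoting values at $z'$,

$$\Omega_0+pH=\mathcal E_{[0,H]}[\rho,|M|]+\int[\varphi(\rho,M)-\varphi(\rho,|M|q)]+\tfrac12\iint b\,(|M||M'|-M\cdot M'),\tag{6}$$

$$\mathcal E_I[m]=\int_I(\omega+p)+\tfrac14\int_I\!\int_I(m-m')\cdot\mathsf K(m-m')+\tfrac12\int_I\!\int_{\mathbb R\setminus I}m\cdot\mathsf Km.\tag{7}$$

Every term is nonnegative.

Let $[f]^2=\iint_{|z-z'|<1}|f-f'|^2$, and let $C$ denote constants independent of $H$. Splitting long bonds into short ones gives $\iint|k||f-f'|^2\le C[f]^2$ for any exponentially decaying kernel $k$. From Eq. (6) and $\int c=0$,

$$[\rho]^2+[M]^2\le C(\Omega_0+pH),\qquad \Big|\int f_1\,c*f_2\Big|\le C\big([f_1][f_2]+\|f_1\|_\infty\|f_2\|_\infty\big).\tag{8}$$

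Our coefficients are defined through the profile $m_0=(\rho_0,S_0)$ at a bare wall, which is the minimizer of $\mathcal E_{[0,\infty)}$. We show below that it is unique and that the operators $\mathcal A_U=\nabla^2\varphi(m_0)-\mathsf K*$ and $\mathcal A_B=\varphi_{BB}-b*$ are positive definite. Put

$$\alpha=\int uS_0,\qquad\gamma=-\int S_0\,c*\rho_0,\qquad F=\frac\gamma\alpha u+c*\rho_0,\qquad K=\tfrac32S_b^2\int_{\mathbb R}z^2b.\tag{9}$$

Here $K$ is the elastic constant of Ref. [12], and $F$ is the surface field when the wall and the $v_C$ interaction balance, $\int FS_0=0$. With $f=(c*S_0,F)$, the uniaxial, biaxial and tilt responses to this field are

$$\Gamma_U=\langle f,\mathcal A_U^{-1}f\rangle,\quad\Gamma_B=\langle F,\mathcal A_B^{-1}F\rangle,\quad
\Gamma_T=\sup_\theta\Big\{2\!\int\! FS_0\theta-\tfrac12\!\iint\! bS_0S_0'(\theta-\theta')^2\Big\}.\tag{10}$$

The order of the transition will be decided by

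$$W=\tfrac18(9\Gamma_U+3\Gamma_B-12\Gamma_T).\tag{11}$$

## III. Results

**Result A (all parameters).** After a rotation about $z$, every equilibrium state has $M_{xy}=M_{yz}=0$ and $M_{xx}\ge M_{yy}$. Either $M_{xz}>0$ throughout the pore (L state) or $M_{xz}\equiv0$ (S state). Every path in the $(H,\epsilon_W)$ plane from L to S meets a point where the two coexist or where an equilibrium S state has a zero tilt mode. An L state requires

$$\frac1{\rho_mb(0)}\le\min\Big\{\frac{3H}8,\ \frac1{\lambda g}\Big[\frac{3C_1}4+2\ln\Big(1+\frac{2g}{C_1}\Big)\Big]\Big\},\tag{12}$$

where $g=\epsilon_We^{\lambda(1-H/2)}$ and $C_1=\rho_m\int_{\mathbb R}(b+\epsilon_C|c|)$.

The line therefore cannot stop at a critical point around which the phases join smoothly. Moreover, L is absent for $H<8/3\rho_mb(0)$ and for $\epsilon_W>Ce^{\lambda H/2}$. As in Ref. [12], S includes the planar state whose homeotropic layer has shrunk to zero thickness, called U in Ref. [14]. This is its form in the next result.

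**Result B (tricritical point).** Let the bulk be a stable nematic, and put

$$\epsilon_C=\delta,\qquad H=\frac h{\delta^2},\qquad\epsilon_W=\frac\gamma\alpha\delta+\tau\delta^2,\qquad t=\tfrac32\alpha\tau+\tfrac38(\Gamma_U-\Gamma_B).\tag{13}$$

Let $h$ range over any compact interval of $(0,\infty)$, and $t$ over a sufficiently large bounded interval. For small $\delta$ there is a single value $t_c(h)$ such that equilibrium is S for $t<t_c$ and L for $t>t_c$. If $W\le0$ the transition is continuous. If $W>0$ there is a tricritical point at

$$h^*=\frac K{6W},\qquad t^*=4W.\tag{14}$$

The transition is then continuous for $h<h^*$ and first order for $h>h^*$. On the continuous part $t_c=W+K/2h$. The first-order part is parametrized by the jump $\chi\in(0,\pi/2)$ of the tilt at the homeotropic wall:

$$\frac h{h^*}=\frac{3\chi(\tan\chi-\chi)}{\sin^4\chi},\qquad t_c=W\cos^2\chi+\frac{K\chi^2}{2h\sin^2\chi}.\tag{15}$$

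These locations hold up to errors that vanish as $\delta\to0$. The order of the transition is exact at finite small $\delta$.

**Result C (sign of $W$).** As $\lambda\to\infty$,

$$W=\frac{9\lambda\gamma^2}{16\rho_0(0)}\Big[\frac{\langle P_4\rangle}{\langle P_2\rangle^2}-1+\kappa\Big]_{z=0}+O(1),\tag{16}$$

where $\kappa=d\rho/dp_{hs}$ and the averages refer to the local director. The bracket is positive whenever $p\le0.29$. At any such $p$ the bulk is a stable nematic at all sufficiently low temperatures, so the tricritical case does occur.

**Result D (re-entrance).** For a stable nematic and small $\epsilon_C$, every equilibrium state is L when $C\le\epsilon_W\le C^{-1}e^{\lambda H/2}$. Together with Eq. (12), this places a second L–S transition at $\ln\epsilon_W=\lambda H/2+O(1)$.

### Symmetry of the equilibrium states

We begin with Result A. Put $\nu=M_{xz}+iM_{yz}$ and $\sigma=\frac12(M_{xx}-M_{yy})+iM_{xy}$. Then

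$$M\cdot M'=\tfrac32M_{zz}M'_{zz}+2\,\mathrm{Re}(\nu\bar\nu'+\sigma\bar\sigma'),$$

and $\det M$ equals $\mathrm{Re}(\nu^2\bar\sigma)$ plus a function of $M_{zz},|\nu|,|\sigma|$. Replacing $\nu$ and $\sigma$ by their moduli raises neither $\varphi$ nor the $b$ term, and leaves the other terms unchanged. It therefore maps minimizers to minimizers. Since $b>0$, each of $\nu$ and $\sigma$ must have had a constant phase.

For the rearranged state let $\zeta=\frac12(M_{zz}-M_{xx})+iM_{xz}$, and define $\zeta_\Lambda$ in the same way from $\Lambda$. Integrating Eq. (3) over the azimuth about $y$ gives

$$\zeta=X\zeta_\Lambda,\qquad\zeta_\Lambda=b*\zeta+\sqrt{3/8}\,(\epsilon_Ww+\epsilon_Cc*\rho),\tag{17}$$

with $X>0$. Explicitly, $|\zeta|=\sqrt{3/8}\,\rho\,\langle r^2(I_1/I_0)(\sqrt{3/2}\,r^2|\zeta_\Lambda|)\rangle$, where $r^2=1-n_y^2$ and $I_j$ are modified Bessel functions.

The imaginary part of Eq. (17) is $\nu=X\,b*\nu$, so $\nu$ is everywhere positive or identically zero. In the first case, strict monotonicity in $\det M$ forces $\nu^2\bar\sigma\ge0$ in the original state. In both cases the rearrangement was only a rotation about $z$.

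Since $I_1(y)/I_0(y)\le\min(1,y/2)$,

$$X\le\rho_m\min\Big\{\frac38,\ \frac1{(\epsilon_W|w|-C_1)_+}\Big\},\qquad\epsilon_W|w|=2g\sinh\lambda|z-H/2|.\tag{18}$$

In an L state, integrating $\nu\le Xb(0)\int\nu$ gives $1\le b(0)\int X$. The first bound on $X$ yields the first entry of Eq. (12). For the second entry, use the first bound where $g\sinh\lambda|z-H/2|\le C_1$, and $X\le\rho_m/(g\sinh\lambda|z-H/2|)$ elsewhere.

The statement about paths is Landau's symmetry argument [18] made explicit. By Eq. (3), minimizers are uniformly Lipschitz on compact parameter sets, and their limits are minimizers. The set where all minimizers are L is thus open, and an S minimizer exists at each of its boundary points. Approach such a point through L minimizers. If the limit is L, there is coexistence. If it is S, then $\nu/\max\nu$ converges along a subsequence to a positive solution of $v=X\,b*v$, which is a zero mode.

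### The bare wall

From now on the bulk is a stable nematic. Let $H\to\infty$ and $\epsilon_W,\epsilon_C\to0$. By Eq. (8), $|\Omega-\Omega_0|=o(1)(1+\Omega_0+pH)$. Let $E_0=\inf\mathcal E_{[0,\infty)}$. A trial state made of two nearly optimal wall profiles shows that $\Omega_0+pH\le2E_0+o(1)$ in equilibrium.

Along a subsequence the equilibrium profiles converge locally uniformly near each wall. By Fatou's lemma each limit carries energy at least $E_0$. Hence both limits minimize $\mathcal E_{[0,\infty)}$, while the last two terms of Eq. (6) and the energy far from the walls tend to zero.

To prove uniqueness we use a standard comparison for ferromagnetic functionals. We have $\varphi(m)=f_{hs}(\rho)+\rho\,j(S/\rho)$ with $j$ convex, so $\varphi_{\rho S}\le0$. The kernels are positive. Replacing two profiles by their componentwise maximum and minimum therefore does not raise the sum of their energies.

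Take two minimizers $m,\tilde m$, and shift $m$ to the left by $y>0$. The maximum is admissible on $[-y,\infty)$ and the minimum on $[0,\infty)$, so both are minimizers. The maximum dominates the shifted $m$ and equals it on $[-y,0)$. The right side of Eq. (3) is strictly increasing in the profile, so the two agree everywhere. Thus $\tilde m(z)\le m(z+y)$ for all $y>0$, and $m_0$ is unique and nondecreasing. By Eq. (3) its components are positive up to the wall.

Write $\ell=\min(z,H-z)$ and $\bar m=(\bar\rho,\bar S)=m_0(\ell)$. In view of the Lipschitz bound we have proved:

(U) *In the above limit, $\rho$ and the eigenvalues of $M$ approach those of the uniaxial profile $\bar m$ uniformly, and the director changes by $o(1)$ over unit distances.*

Four further properties are needed.

1. *Exponential decay.* Extend $m_0$ by zero to $z<0$. Then $m_b-m_0=\mathsf J(z)\,\mathsf K*(m_b-m_0)$ for $z>0$, where the nonnegative matrix $\mathsf J$ tends to $\nabla^2\varphi(m_b)^{-1}$. Nondegeneracy means that $\mathsf J(\infty)\hat{\mathsf K}$ has spectral radius below one. This survives a weak exponential weight, and iteration gives $m_b-m_0=O(e^{-z/C})$.

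2. *Positivity.* Minimality gives $\mathcal A_U\ge0$, and bulk nondegeneracy makes its essential spectrum strictly positive. If $\mathcal A_U\eta=0$, the signs of the couplings imply $\mathcal A_U|\eta|=0$, with moduli taken componentwise. Differentiating Eq. (3) gives $\mathcal A_U\partial_zm_0=\mathsf K(z)m_0(0)>0$, and pairing with $|\eta|$ forces $\eta=0$. For $\mathcal A_B$, use Eq. (4) and the fact that $(b*S_0)/S_0-b*$ has the nonnegative form $\frac12\iint bS_0S_0'(\theta-\theta')^2$ on $S_0\theta$.

3. *Sign of $\gamma$.* Two integrations by parts give $\gamma=\iint\tilde c(z-z')\,d\rho_0(z)\,dS_0(z')>0$, the jumps at the wall being included.

4. *Contact theorem.* Integrate $\partial_zP=m_0\cdot(\partial_z\mathsf K)*m_0$ over the half-line. Since $\partial_z\mathsf K$ is odd, $P(\infty)-P(0)=\frac12m_b\cdot\hat{\mathsf K}m_b$. The hard-sphere pressure at density $\rho_0(0)$ thus equals $p$.

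### Reduction to one angle

We now adopt the scaling (13). By Result A and (U), the director is $\mathbf n=(\sin\psi,0,\cos\psi)$ with $\psi$ continuous. Write

$$M=Uq(\mathbf n)+B(\mathbf n_\perp\mathbf n_\perp-\hat{\mathbf y}\hat{\mathbf y})/\sqrt2,\qquad\mathbf n_\perp=\partial_\psi\mathbf n,$$

and put $d=(\rho,U,B)$ and $R=U-B/\sqrt3$. Then, exactly,

$$\Omega=\Omega_0[d]+\tfrac34\iint bRR'\sin^2(\psi-\psi')-\int(\epsilon_Ww+\delta\,c*\rho)\big(U-\tfrac32R\sin^2\psi\big),\tag{19}$$

where $\Omega_0[d]$ is evaluated at constant $\psi$.

Let $\psi_0$ and $\psi_1$ be the means of $\psi$ with weights $2(1-z)_+$ and $2(1-H+z)_+$. Let $\bar\psi$ be the linear function with these means, and let $\bar d=(\bar m,0)$. We set $d=\bar d+\delta\eta$ and $\psi=\bar\psi+\delta\theta$, so that both means of $\theta$ vanish. We use the norm

$$\|(\eta,\theta)\|=\|\eta\|_2+\|\eta\|_\infty+[\theta]+\sup_{|z-z'|<1}|\theta-\theta'|.$$

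Split $\theta$ into its averages $\theta_a$ over cells of length about $1/3$ and a remainder $\theta_r$. Summing differences from the nearest wall gives

$$|\theta_a|\le C(1+\ell)^{1/2}[\theta]\le C[\theta]/\delta,\qquad\|\theta_r\|_2\le C[\theta].\tag{20}$$

*Equilibrium states are bounded in this norm.* Let $N=\|d-\bar d\|_2+[\psi]$. Property 2 and a slowly varying partition of unity show that the Hessian $\mathcal A$ of $\Omega_0[d]$ at $\bar d$ is positive definite, uniformly for large $H$. Also, $\bar d$ is stationary up to an exponentially small error. By (U), the first two terms of Eq. (19) are therefore at least $\Omega_0[\bar d]+N^2/C-O(\delta^2)$.

The field $\epsilon_Ww+\delta\,c*\bar\rho$ is $O(\delta e^{-\ell/C})$. Applying the first bound of Eq. (20) to $\psi-\psi_0$ and $\psi-\psi_1$ near the respective walls, the last term of Eq. (19) equals

$$2\gamma\delta P_2(\cos\psi_1)+O(\delta^2+\delta N+\delta N^2).$$

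Comparison with the state $d=\bar d$, $\psi=\pi/2$ gives $N=O(\delta)$, and hence $|\psi_1-\psi_0|\le C\sqrt H\,N=O(1)$. By the Cauchy–Schwarz inequality, the fields (3) at any point differ by $O(\delta)$ from those of $\bar d$ with the locally averaged director. This bounds the two suprema in the norm.

*Expansion.* On any bounded set of $(\eta,\theta,\psi_0,\psi_1,\tau)$ we claim that

$$\Omega=\Omega_0[\bar d]+2\gamma\delta P_2(\cos\psi_1)+\delta^2\Big\{\frac{K(\psi_1-\psi_0)^2}{2h}+\alpha\tau[P_2(\cos\psi_1)-P_2(\cos\psi_0)]+\mathcal Q-\mathcal L_0-\mathcal L_1+\mathcal R\Big\}.\tag{21}$$

Here $\mathcal Q=\frac12\langle\eta,\mathcal A\eta\rangle+\frac34\iint b\bar S\bar S'(\theta-\theta')^2$ and

$$\mathcal L_0=\int\Big[(\eta_\rho\,c*S_0+\eta_UF)P_2(\cos\psi_0)+\tfrac{\sqrt3}2\eta_BF\sin^2\psi_0-\tfrac32\theta FS_0\sin2\psi_0\Big].\tag{22}$$

The form $\mathcal L_1$ is its mirror image, with $\psi_1$ for $\psi_0$ and $u\to-u$ in $F$ (at fixed $\gamma/\alpha$).

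The claim is that $\mathcal R$ and its gradient are $O(\delta)$. The $\eta$ gradient is measured in $L^2\cap L^\infty$, and the $\theta$ gradient in $L^\infty$ and in the norm dual to $[\theta]$. We check the three terms of Eq. (19), each divided by $\delta^2$.

(i) Apart from an exponentially small linear term, $\Omega_0[d]$ leaves a local remainder $O(\delta\int|\eta|^3)$, with gradient $O(\delta|\eta|^2)$.

(ii) The slope of $\bar\psi$ is $O(\delta^2)$, so $[\psi]=O(\delta)$, and $D=(\psi-\psi')/\delta$ obeys $|D|\le C(1+|z-z'|)$. Replace $RR'\sin^2(\delta D)/\delta^2$ by $\bar S\bar S'D^2$. Up to powers of $1+|z-z'|$, the error and its $\eta$ derivative are $O(\delta D^2)$, and its $D$ derivative is $O(\delta D)$. These give the required bounds.

In the remaining quadratic form, $\bar\psi$ alone contributes $K(\psi_1-\psi_0)^2/2h+O(\delta^2)$. The cross term is $O(\delta)\int dz\,\theta\bar S\int dz'\,b\,\bar S'\,(z-z')$. Its inner integral is $O(e^{-\ell/C})$ because $b$ is even, so Eq. (20) applies.

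(iii) For the localized field $\epsilon_Ww+\delta\,c*\bar\rho$, expand about $(\bar d,\psi_0)$ and $(\bar d,\psi_1)$. By Eq. (20) this gives the displayed terms with an error $O(\delta)$, except for the $\eta_\rho$ terms of $\mathcal L_{0,1}$.

What is left is $-\int\eta_\rho\,c*(e\cdot M)$. Let $Y$ be $e\cdot M$ or $R\sin2\psi$. Since $\int c=0$ and $[\psi]=O(\delta)$, we have $c*Y=Y_0+O(\delta)$ in $L^2\cap L^\infty$. Here $Y_0=O(e^{-\ell/C})$ is obtained by setting $d=\bar d$, and $\psi=\psi_0$ or $\psi_1$ near the respective wall. This yields the $\eta_\rho$ terms and controls the $\eta$ gradient.

The derivative in a direction $\tilde\theta$ is $\frac32\delta\int\eta_\rho\,c*(Y\tilde\theta)$ with $Y=R\sin2\psi$. Its density is uniformly $O(\delta)$, and

$$\|c*(Y\tilde\theta)\|_2\le\|\tilde\theta\,c*Y\|_2+C[\tilde\theta]\le C[\tilde\theta].$$

In the last step the factor $1/\delta$ in Eq. (20) is compensated by $c*Y-Y_0=O(\delta)$. This proves the claim.

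*Elimination of $\eta$ and $\theta$.* The form $\mathcal Q$ is uniformly coercive in $\|\eta\|_2+[\theta]$, so the linear problem is solvable with uniform bounds in that norm. Its equations express $\eta(z)$, and $\theta(z)$ minus a weighted local mean, through the source, a convolution and two bounded Lagrange multipliers. The bounds therefore hold in the full norm.

The estimates (i)–(iii) remain valid for complex arguments. By Cauchy's inequality the gradient of $\mathcal R$ has Lipschitz constant $O(\delta)$. The contraction principle gives, for each $(\psi_0,\psi_1,\tau)$, exactly one stationary $(\eta,\theta)$ in a fixed ball large enough to contain all equilibrium states. It is analytic in these variables and continuous in $H$. Each real solution is an admissible state. Equilibrium states thus correspond exactly to the global minima of the resulting function of $\psi_0$ and $\psi_1$.

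As $H\to\infty$, the linear response to $\mathcal L_0$ converges weakly to the half-line response when seen from the left wall, and to zero when seen from the right wall. Indeed, each limit solves the corresponding half-line problem, whose solution is unique. Test functions $\theta$ that are eventually constant are allowed here, since a ramp across the pore has $[\theta]^2=O(1/H)$. The same holds for $\mathcal L_1$. By Eq. (10), the stationary value of $\mathcal Q-\mathcal L_0-\mathcal L_1+\mathcal R$ is

$$-\tfrac12\Big[\Gamma_UP_2^2(\cos\psi_0)+\tfrac34\Gamma_B\sin^4\psi_0+3\Gamma_T\sin^2\psi_0\cos^2\psi_0\Big]+g_1(\psi_1)+o(1),\tag{23}$$

where $g_1$ is a trigonometric polynomial. By analyticity all derivatives of the error are also $o(1)$.

The term $2\gamma\delta P_2(\cos\psi_1)$ dominates the dependence on $\psi_1$. The implicit function theorem gives $\psi_1=\pi/2+O(\delta)$ modulo $\pi$, and this shift changes $\Omega$ by $O(\delta^3)$. With $\chi=\pi/2-\psi_0$ we obtain

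$$\frac{\Omega(\chi)-\Omega(0)}{\delta^2}=\frac{K\chi^2}{2h}-t\sin^2\chi+W\sin^2\chi\cos^2\chi+o(1),\tag{24}$$

with convergence of all derivatives in $\chi$ and $t$. Reflection symmetry and uniqueness make the left side exactly even. They also give $\psi\equiv\pi/2$ at $\chi=0$, which is the S state. Values $0<|\chi|<\pi/2$ give L states.

### The transition line

The global minima of Eq. (24) stay in a compact part of $|\chi|<\pi/2$, since the surface terms are even and $\pi$-periodic and the slope at $\pi/2$ is positive. There we can use $s=\sin^2\chi$ and write the left side as $s\,\Phi(s)$, with

$$\Phi=\frac K{2h}\,\frac{\arcsin^2\sqrt s}s+W(1-s)-t+o(1),\qquad\frac{\arcsin^2\sqrt s}s=1+\frac s3+\frac{8s^2}{45}+\cdots.\tag{25}$$

All coefficients of this series are positive. For small $\delta$, the exact $\Phi$ is therefore strictly convex in $s$ and strictly decreasing in $t$. The transition occurs at the unique $t_c$ where $\min_s\Phi=0$, and its order is fixed by

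$$\partial_s\Phi(0)=\frac K{6h}-W+o(1).$$

If this is positive, the minimum lies at $s=0$. The tilt then grows continuously, as $\chi\propto(t-t_c)^{1/2}$, from $t_c=W+K/2h+o(1)$. If it is negative, the minimum lies at some $s>0$, and that L state coexists with S. The equations $\Phi=\partial_s\Phi=0$ then give Eq. (15).

For $W>0$, the exact $\partial_s\Phi(0)$ is continuous along the line and changes sign, so it vanishes at some $h=h^*+o(1)$. At that point the $\chi^2$ and $\chi^4$ coefficients of $\Omega$ vanish, the $\chi^6$ coefficient is positive, and $\chi=0$ is the global minimum. This is a tricritical point, with $\chi\propto(t-t_c)^{1/4}$. Result B is proved.

The last two terms displayed in Eq. (24) are the anchoring energy of the left wall. The planar and homeotropic tensions differ by $\Delta\gamma=t\delta^2$. Their crossing is first order precisely when $W>0$, with barrier $E=W\delta^2/4$. To leading order the tricritical width is thus

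$$H^*=\frac K{24E}.\tag{26}$$

Near it the jump obeys $\chi^2\simeq\frac{15}{16}(H/H^*-1)$. Expanding Eq. (15) about $\chi=\pi/2$ gives the wide-pore form

$$H\simeq\frac{\pi^2K}{8\Delta\gamma}-3H^*,$$

whose first term is the phenomenological estimate of Ref. [12].

### Sign of the barrier

As $\lambda\to\infty$, $F$ concentrates at the wall with bounded $L^1$ norm, while $\int F^2=\lambda\gamma^2/2S_0(0)^2+O(1)$. Each operator in Eq. (10) has the form $\mathcal A=\mathsf X^{-1}-k*$, where $\mathsf X(z)$ is a local susceptibility. For the tilt it acts on $S_0\theta$, and $\mathsf X=S_0/(b*S_0)$. In the identity

$$\mathcal A^{-1}=\mathsf X+\mathsf Xk\mathsf X+\mathsf Xk\mathcal A^{-1}k\mathsf X$$

the last two terms contribute $O(1)$, because convolution turns the source into a uniformly bounded, exponentially decaying function. For the tilt, the new source still satisfies $\int S_0\,b*(\mathsf XF)=\int S_0F=0$.

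Only the local susceptibilities at contact survive at order $\lambda$. These are second derivatives of $P$. If $v$ is the cosine of the angle to the director, the uniaxial, biaxial and tilt values are

$$\rho[\langle P_2^2\rangle-(1-\kappa)\langle P_2\rangle^2],\qquad\tfrac38\rho\langle(1-v^2)^2\rangle,\qquad\tfrac32\rho\langle v^2(1-v^2)\rangle.$$

The identity $P_2^2+\frac18(1-v^2)^2-2v^2(1-v^2)=P_4$ now gives Eq. (16). Thus compressibility of the contact layer favors a first-order transition.

The angular distribution at contact is proportional to $e^{kv^2}$ with $k>0$. Let $N_l=\int_0^1P_le^{kv^2}dv$. With $y=2n$,

$$N_0=\sum_{n\ge0}\frac{k^n}{n!(y+1)},\quad N_2=\sum_{n\ge0}\frac{2k^{n+1}}{n!(y+3)(y+5)},\quad N_4=\sum_{n\ge0}\frac{4k^{n+2}}{n!(y+5)(y+7)(y+9)}.$$

For $y\ge0$,

$$7(y+3)^2(y+5)-4(y+1)(y+7)(y+9)=3y^3+(9y^2-43y+63)>0.$$

The Cauchy–Schwarz inequality then gives $N_0N_4>\frac47N_2^2$, so the bracket in Eq. (16) exceeds $\kappa-\frac37$. At packing fraction $0.1$ the Carnahan–Starling equation gives $1/\kappa<2.19<7/3$ and $p_{hs}>0.29$. Both quantities increase with density. By the contact theorem, the bracket is positive for $p\le0.29$.

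It remains to show that such nematics exist. Fix $p$, and let $\epsilon_A$ and $\epsilon_B$ grow in proportion to the inverse temperature $\beta$. Every global minimum of $\omega$ satisfies $p_{hs}=p+\frac12m\cdot\hat{\mathsf K}m$. This first bounds $\rho$ from below, and then gives $p_{hs}\asymp\beta$ and $\rho_m-\rho\asymp\beta^{-1/3}$. Minimizing over $S/\rho$ gives $1-S/\rho\asymp\beta^{-1}$.

On a rectangle with these bounds, the Hessian of $\omega$ in the variables $(\rho,S/\rho)$ has positive diagonal entries of orders $\beta^{4/3}$ and $\beta^2$, and off-diagonal entries $O(\beta)$. It is positive definite, so the minimum is unique and nondegenerate. This proves Result C.

### The re-entrant transition

Suppose that an equilibrium state is S, so that $\zeta$ is real. Let $\epsilon_W$ be large, and $g$ and $\epsilon_C$ small. The central interval $J$ on which $\epsilon_W|w|\le C_1+1$ is then long, and lies at least a unit distance from the walls. By Eq. (17), $\zeta$ has the sign of $w$ outside $J$. On the two adjacent unit intervals the fields are bounded, so $|\zeta|\ge1/C$ there.

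Compare the state with the one obtained by filling $J$ with bulk nematic. The couplings across the ends of $J$ are bounded, and so is $\int_J\epsilon_W|w|$. The $\epsilon_C$ term is absorbed by Eq. (8). Hence the excess energy (6), evaluated on $J$, is bounded.

Outside a subset of $J$ of bounded measure, $M$ is therefore close to a bulk nematic tensor. Since $M$ is diagonal and $M_{xx}\ge M_{yy}$, its director there is along $x$ or $z$, and again $|\zeta|\ge1/C$.

Divide $J$ into cells of bounded length, long enough that in each cell one sign of $\zeta$ occurs with $|\zeta|\ge1/C$ on a set of measure at least one. Include the two adjacent unit intervals as cells. The end cells have opposite signs, so some neighboring pair does too. Consequently

$$\Sigma=\iint b\,(|\zeta\zeta'|-\zeta\zeta')\ge1/C.$$

Now rotate each layer about $y$ so that $\zeta$ becomes $|\zeta|e^{i\phi}$, where $\phi$ rises linearly from $0$ to $\pi$ across a central interval of length $l$. The terms of Eq. (1) change as follows.

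- The local free energy and the $a$ term are unchanged.
- The $b$ term changes by at most $-\Sigma+C/l$.
- The wall term does not increase outside the central interval, and increases by at most $Cgle^{\lambda l/2}$ inside it.
- The $\epsilon_C$ term changes by $O(\epsilon_C)$, by Eq. (8), since the state is altered only in $J$.

Choosing $l$ large, and then $g$ and $\epsilon_C$ small, makes the total negative. This contradicts minimality and proves Result D.

## IV. Conclusions

We have analyzed the L–S transition in the nonlocal functional of Ref. [12]. For all parameters the equilibrium states are free of twist, the two phases differ in symmetry, and their boundary cannot stop at an ordinary critical point. The L phase needs a minimum width, and it is lost again at strong walls.

The main result is that, for weak anchoring interactions, a first-order anchoring transition always generates a tricritical point in the pore, at $H^*=K/24E$. In the variables $H/H^*$ and $\Delta\gamma/E$ the limiting line has no adjustable parameter. The sign of the barrier follows from the molecular interactions, and it is positive for sufficiently short-ranged walls at low pressure.

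These are statements about the mean-field functional, and lateral fluctuations are not included. The tricritical point and the lower bound on the re-entrant threshold require small $\epsilon_C$, and we have not shown that they extend to the value $\epsilon_C/\epsilon_A=0.75$ used in Ref. [12]. At that value Result A still excludes a critical point and forces re-entrance, but it does not decide whether part of the boundary is continuous.

## References

[1] G. Barbero and R. Barberi, J. Phys. (Paris) **44**, 609 (1983).

[2] P. Palffy-Muhoray, E. C. Gartland and J. R. Kelly, Liq. Cryst. **16**, 713 (1994).

[3] A. Šarlah and S. Žumer, Phys. Rev. E **60**, 1821 (1999).

[4] F. Bisi, E. C. Gartland, R. Rosso and E. G. Virga, Phys. Rev. E **68**, 021707 (2003).

[5] X. Lamy, J. Nonlinear Sci. **24**, 1197 (2014).

[6] S. Li and Y. Yu, arXiv:2602.09778.

[7] G. Barbero and G. Durand, J. Phys. (Paris) **47**, 2129 (1986); G. Barbero, Z. Gabbasova and Yu. A. Kosevich, J. Phys. II **1**, 1505 (1991).

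[8] G. Yang, J. Shi and Y. Liang, Liq. Cryst. **27**, 875 (2000).

[9] E. Dubois-Violette and P. G. de Gennes, J. Phys. Lett. (Paris) **36**, L255 (1975).

[10] P. I. C. Teixeira and T. J. Sluckin, J. Chem. Phys. **97**, 1498 (1992).

[11] Y. Liu and W. Wang, arXiv:1602.00514; J. M. Taylor, arXiv:1703.06863.

[12] I. Rodríguez-Ponce, J. M. Romero-Enrique and L. F. Rull, Phys. Rev. E **64**, 051704 (2001); arXiv:cond-mat/0101182.

[13] I. Rodríguez-Ponce, J. M. Romero-Enrique and L. F. Rull, J. Chem. Phys. **122**, 014903 (2005).

[14] D. de las Heras, L. Mederos and E. Velasco, arXiv:0806.3034.

[15] R. G. Marguta, N. G. Almarza, Y. Martínez-Ratón and E. Velasco, arXiv:1007.0362.

[16] J. Katriel, G. F. Kventsel, G. R. Luckhurst and T. J. Sluckin, Liq. Cryst. **1**, 337 (1986); J. M. Ball and A. Majumdar, Mol. Cryst. Liq. Cryst. **525**, 1 (2010).

[17] I. Fatkullin and V. Slastikov, Nonlinearity **18**, 2565 (2005).

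[18] L. D. Landau and E. M. Lifshitz, *Statistical Physics*, Part 1, 3rd ed. (Pergamon, Oxford, 1980), Chap. XIV.
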